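\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=0.85in]{geometry}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Str}{\operatorname{Str}}

\begin{document}
\title{Renormalization of the General Yang-Mills Theory\\ with Bosonic and Fermionic Gauge Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
PACS No.: 11.10 Gh, 11.15 Bt, 11.30 Pb\\
Key Words: gauge theory, Lie superalgebra, renormalization

\begin{abstract}
We determine how Yang-Mills theory is renormalized, to all orders, when the gauge algebra is any finite dimensional Lie superalgebra with an invariant metric. The theory is renormalizable with Dirac matter in any representation. Without matter it splits into sectors whose beta functions are those of ordinary compact groups (continued in $N$), and a remainder whose beta function is exactly one-loop. It is finite if and only if the Killing form vanishes. We apply this to McKeon's model, and extend that model to every internal dimension $d\geq3$ and every signature.
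\end{abstract}

Supergravity in $2+1$ dimensions has a gauge symmetry acting on a dreibein $b_\mu^i$, a spin connection $w_\mu^i$ and a Majorana field $\psi_\mu$, with gauge functions $A^i$, $B^i$ and $C$. Let $-K^2$ be the cosmological constant, and set $w^\pm=w\pm Kb$ and $B^\pm=B\pm KA$. The transformations of ref.~[1] then read
\begin{subequations}\label{model}
\begin{align}
\delta w^+_{i\mu}&=\partial_\mu B^+_i+\epsilon_{ipj}B^{+p}w_\mu^{+j}+iK\,\overline C\gamma_i\psi_\mu\\
\delta\psi_\mu&=\partial_\mu C+\tfrac i2\gamma_jw_\mu^{+j}C-\tfrac i2\gamma_jB^{+j}\psi_\mu\\
\delta w^-_{i\mu}&=\partial_\mu B^-_i+\epsilon_{ipj}B^{-p}w_\mu^{-j}.
\end{align}
\end{subequations}
For $K\neq0$ the algebra is $osp(1|2)\oplus sl(2,\mathbb R)$ [2]. In ref.~[1], McKeon constructed a Yang-Mills action with this symmetry in an $n$-dimensional spacetime. He asked whether the internal space can be other than $2+1$ dimensional, and whether the theory can be coupled to matter and renormalized.

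We treat all theories of this type at once. Let $\g$ be a finite dimensional Lie superalgebra with a metric $G$, that is, an even, supersymmetric, invariant and non-degenerate bilinear form. The gauge field $\Phi_\mu$ takes values in $\g$, and $\chi$ is a massless Dirac field in a finite dimensional representation $R$. The Euclidean action
\begin{equation}\label{action}
S=\int d^nx\left(\tfrac14G(F_{\mu\nu},F_{\mu\nu})+\overline\chi\gamma_\mu(\partial_\mu+\Phi_\mu)\chi\right),\qquad
F_{\mu\nu}=\partial_\mu\Phi_\nu-\partial_\nu\Phi_\mu+[\Phi_\mu,\Phi_\nu]
\end{equation}
is invariant under $\delta\Phi_\mu=\partial_\mu\Theta+[\Phi_\mu,\Theta]$, $\delta\chi=-\Theta\chi$. The matrix $G$ plays the role of $1/g^2$. We define the Killing form $\kappa$, its analogue $\kappa_R$, and two operators $\cC$ and $\cC_R$ by
\begin{equation}\label{casimir}
\kappa(x,y)=\Str(\ad x\,\ad y)=-G(\cC x,y),\qquad \kappa_R(x,y)=\Str_R(xy)=-G(\cC_Rx,y).
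\end{equation}
For a compact simple group $\cC=g^2C_A$. The action of ref.~[1] has $G\propto\kappa$ and no matter.

Perturbation theory is polynomial in $G$, $G^{-1}$ and the structure constants, so we may complexify $\g$. The operator $\cC$ is self-adjoint and commutes with $\ad\g$. Hence $\g$ is the orthogonal sum of an ideal on which $\cC$ is invertible and an ideal $\fn$ on which it is nilpotent. By (A2) of the Appendix,
\begin{equation}\label{split}
\g=\fs_1\oplus\dots\oplus\fs_r\oplus\fn ,
\end{equation}
where the $\fs_i$ are the simple ideals with non-zero Killing form. As $\fn$ is their centralizer, this splitting does not depend on $G$. We work in the Landau gauge with minimal subtraction in $n=4-2\varepsilon$ dimensions, and show that the following hold to all orders.

\begin{itemize}
\item[(I)] The theory of eq.~(\ref{action}) is renormalizable for every $\g$, $G$ and $R$. Only $G$ and the fields are renormalized.
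\item[(II)] Without matter, the summands in eq.~(\ref{split}) decouple. On $\fs_i$ the coupling $a=\cC/16\pi^2$ has the same beta function as $g^2C_A/16\pi^2$ has for the following group, continued in $N$ where needed:
\[
\begin{array}{c|c|c|c|c}
\text{Lie algebra}&sl(m|k)&osp(m|2k)&F(4)&G(3)\\ \hline
\text{its compact form}&SU(N),\ N=m-k&SO(N),\ N=m-2k&SU(3)&SU(2)
\end{array}
\]
On $\fn$, whatever its structure, we have exactly
\begin{equation}\label{flow}
\mu\frac{dG}{d\mu}=-\frac{11}{24\pi^2}\,\kappa .
\end{equation}
\item[(III)] Without matter, the theory is finite (it needs no counterterm) if and only if $\kappa=0$.
\item[(IV)] Suppose that $\g=\fn$, and that $\g$ has an ideal $I\subset I^\perp$ such that $I^\perp$ acts as zero on each composition factor of $R$. Then we have exactly
\begin{equation}\label{flowR}
\mu\frac{dG}{d\mu}=\frac1{8\pi^2}\left(-\frac{11}3\kappa+\frac43\kappa_R\right).
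\end{equation}
\end{itemize}

The closest earlier result is due to Tseytlin [3]. He showed that only one loop contributes for ordinary Lie algebras that are double extensions of an Abelian algebra, and he expected this for all indecomposable non-semisimple Lie algebras with a metric. Supergroup gauge theories have been examined to all orders for $SU(N|N)$ [4] and at one loop for $SU(N|M)$ [5]. For basic simple superalgebras with $\kappa=0$, the vanishing of two-point colour factors is known from work on sigma models [6] and on diagram algebras [7]. Those arguments use the uniqueness of the invariant three-form, which fails for general $\g$. The continuation in $N$ is also familiar. What is new here is the treatment of an arbitrary $\fn$. It can contain simple pieces acted on by outer derivations, and pieces tensored with Grassmann algebras, and its multi-loop graphs do not vanish in general.

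We begin with (I), arranging the usual Landau gauge argument [8] so that it does not use semisimplicity. Call an even linear map $Z$ of $\g$ \emph{central} if $Z[x,y]=[Zx,y]=[x,Zy]$. For any invertible central $Z$, the transformation
\begin{equation}\label{brst}
s\Phi_\mu=Z^{-1}\partial_\mu c+[\Phi_\mu,c],\qquad sc=-\tfrac12[c,c],\qquad s\chi=-c\chi
\end{equation}
is nilpotent, being the usual BRST transformation of $Z\Phi_\mu$. We claim that all Green functions are made finite by an action of the form
\begin{equation}\label{ren}
\begin{split}
S_R=\int d^nx\Big(&\tfrac14G_0\big(F_{\mu\nu}(Z\Phi),F_{\mu\nu}(Z\Phi)\big)+\overline\chi Z_\chi\gamma_\mu(\partial_\mu+Z\Phi_\mu)\chi+\phi\cdot\partial_\mu\Phi_\mu\\
&+(J_\mu+\partial_\mu\overline c)\cdot s\Phi_\mu+J_c\cdot sc+J_\chi\cdot s\chi+J_{\overline\chi}\cdot s\overline\chi\Big).
\end{split}
\end{equation}
Here $G_0$ is an invariant form, $Z$ is central, $Z_\chi$ commutes with $\g$, $\phi$ imposes the gauge condition, and the $J$'s are sources.

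Suppose that this holds below $L$ loops. Dimensional regularization preserves the Slavnov-Taylor identity [9]. The $L$-loop pole $\Delta$ is therefore a local functional that satisfies the linearized identity. It has dimension four and ghost number zero, it contains no $\epsilon$ tensor and no $\phi$, and it contains $\overline c$ only through $J_\mu+\partial_\mu\overline c$.

An external $c$ enters a one-particle irreducible loop graph only at a vertex $\partial_\mu\overline c\cdot[\Phi_\mu,c]$ whose other two lines are internal. Since the $\Phi$ propagator is transverse, the derivative can be moved onto the external $c$. Thus $c$ appears in $\Delta$ only differentiated, and power counting leaves
\begin{equation}
\Delta=\Delta_0[\Phi,\chi,\overline\chi]+\int d^nx\,(J_\mu+\partial_\mu\overline c)\cdot z\,\partial_\mu c .
\end{equation}
The part of the linearized identity that contains $J_\mu$ is $z[\partial_\mu c,c]=[z\partial_\mu c,c]$. So $z$ is central, and the last term is absorbed by a change of $Z$. What then remains is gauge invariant. Its spinor part is a multiple of the covariant kinetic term by a matrix commuting with $\g$, and is absorbed in $Z_\chi$.

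In the part containing only $\Phi$, consider the terms of lowest degree. They are invariant under $\delta\Phi_\mu=\partial_\mu\Theta$, so their variational derivative is a polynomial in $\partial_\mu\Phi_\nu-\partial_\nu\Phi_\mu$ and its derivatives. This polynomial has dimension three and so is linear. The lowest terms are thus the quadratic part of $\frac14\int\delta G(F,F)$, and invariance under constant $\Theta$ makes the form $\delta G$ invariant. After we subtract $\frac14\int\delta G(F,F)$ no quadratic part is left, so by the same argument nothing is left. This completes the induction and proves (I).

By eq.~(\ref{ren}), $G_0$ is fixed by two-point functions. If $Z_3$ and $\tilde Z=Z^{-1}$ are the renormalization matrices of the $\Phi$ and ghost self energies, then
\begin{equation}\label{bare}
G_0(x,y)=\mu^{-2\varepsilon}\,G(Z_3\tilde Zx,\tilde Zy).
\end{equation}
We write the colour factor of each quartic vertex as a sum of products of two cubic ones. Every self energy graph is then a sum of momentum integrals, which do not depend on $\g$, times colour factors $W_\Gamma$. Here $\Gamma$ is a connected trivalent graph with two legs and $L$ loops, and $W_\Gamma$ is defined in the Appendix. Since minimal subtraction acts graph by graph, without matter we have
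\begin{equation}\label{Zs}
Z_3=1+\sum_\Gamma p_\Gamma(\varepsilon)W_\Gamma,\qquad \tilde Z=1+\sum_\Gamma\tilde p_\Gamma(\varepsilon)W_\Gamma ,
\end{equation}
with coefficients that are the same for all $\g$. Our main task is to show that
\begin{equation}\label{main}
\boxed{\ \text{if $\cC$ is nilpotent, then $W_\Gamma=0$ for every two-leg graph $\Gamma$ with $L\geq2$.}\ }
\end{equation}
We do this in five steps. In the first four, $\Gamma$ has $L\geq2$ and has no \emph{bridge}, that is, no internal line whose removal disconnects it. Every vertex then has at least two internal half-lines.

\emph{First, we remove isotropic ideals.} Let $I\subset I^\perp$ be an ideal of any $\g$ with a metric. Invariance of $G$ gives $[I,I^\perp]=0$. The quotient $\fa=I^\perp/I$ has a metric, and each $x\in\g$ acts on it as a skew derivation $D_x$. (This construction is standard in the structure theory of metric Lie algebras [10].) For skew derivations $D$ and $D'$, we define $W^\fa_\Gamma(D,D')$ by putting $G(Du,v)$ and $G(D'u,v)$ at the two vertices that carry the legs. We claim that
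\begin{equation}\label{reduce}
W_\Gamma(x,y)=W_\Gamma^\fa(D_x,D_y).
\end{equation}

To see this, write $\g=I\oplus\fa\oplus\fl$ as a vector space, with $\fl$ isotropic and $\fa$ orthogonal to $I\oplus\fl$. Then $G^{-1}$ is a sum of terms in $\fa\otimes\fa$, $I\otimes\fl$ and $\fl\otimes I$. Expand every internal line in this way. In a non-zero term, let $U$ be the set of vertices having an internal half-line in $I$. The other two entries at such a vertex lie outside $I^\perp$, and at least one of them is internal. So each vertex of $U$ has exactly one internal half-line in $I$ and at least one in $\fl$.

But the numbers of internal half-lines in $I$ and in $\fl$ are equal. Each vertex of $U$ therefore has exactly two internal half-lines, and no internal half-line in $\fl$ occurs outside $U$. It follows that both neighbours of a vertex of $U$ are in $U$. If $U$ were not empty, $\Gamma$ would be a single circuit and $L$ would be one. Hence all internal half-lines lie in $\fa$, which is eq.~(\ref{reduce}).

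\emph{Second, we decompose $\fa$.} Take $I$ to be maximal. Then $\fa$ has no non-zero isotropic $\g$-submodule, so $G$ is non-degenerate on each irreducible submodule. Thus $\fa$ is an orthogonal sum of irreducible $\g$-modules $\fa_j$, each an ideal of $\fa$, and $W^\fa_\Gamma$ is the sum of the $W_\Gamma^{\fa_j}$. An Abelian $\fa_j$ contributes nothing, because $\Gamma$ has a vertex with three internal half-lines. By (A1), every other $\fa_j$ has the form $\fs\otimes\Lambda(m)$, with $\fs$ simple and $\Lambda(m)$ a Grassmann algebra on $m\geq0$ generators $\theta^i$.

For $x\in I$, the operator $\ad x\,\ad y$ maps $\g$ to $I$ and $I$ to zero. Hence
\begin{equation}\label{CI}
\cC I=0,\qquad \cC\g\subset I^\perp .
\end{equation}
Elements of $I^\perp$ act as zero on $I$ and on $\g/I^\perp$, so on $I^\perp$ the form $\kappa$ is the Killing form of $\fa$. Thus $\cC$ induces the corresponding operator of $\fa$. If $\cC$ is nilpotent, a simple summand $\fa_j$ must therefore have zero Killing form.

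\emph{Third, we show that summands with $m\geq1$ contribute nothing.} Multiplication by $\theta^i$ commutes with the bracket, and $\fa_j=[\fa_j,\fa_j]$. By invariance, $\theta^i$ can therefore be moved from one argument of $G$ to the other. Since invariant forms on $\fs$ are unique up to a factor (A3), we obtain
\begin{equation}
G(x\otimes\alpha,y\otimes\beta)=\pm f(x,y)\int d^m\theta\,\rho\,\alpha\beta .
\end{equation}
Here $\rho(\theta)$ is even and invertible, and $f$ is an invariant form on $\fs$ with the parity of $m$. Each internal line then carries
\begin{equation}
\pm f^{-1}\otimes\rho(\theta)^{-1}\prod_{i=1}^m(\theta^i-\theta'^i),
\end{equation}
and each vertex $v$ carries an integral over one set of variables $\theta_v$.

We now count as one does for supergraphs [11]. Let $\Gamma$ have $V$ vertices and $E$ internal lines. By (A1), $D$ and $D'$ are of at most first order in $\partial/\partial\theta$. Each term of the integrand therefore contains at least $mE-2$ factors $\theta_u^i-\theta_v^i$. These anticommute and span a space of dimension $m(V-1)$. As $L=E-V+1$, a non-zero term requires
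\begin{equation}
mL\leq2 .
\end{equation}
This leaves only $m=1$, $L=2$, with both $D$ and $D'$ acting as vector fields in $\theta$ and as the identity on $\fs$. In that case $f$ is odd, $V=4$ and $E=5$. The factor coming from $\fs$ is a complete contraction of nine odd tensors, and so it vanishes.

\emph{Fourth, we treat a simple summand $\fs$ with zero Killing form.} The form $W^\fs_\Gamma$ is invariant under all skew derivations. On inner derivations it equals $\lambda_\Gamma G$ for some number $\lambda_\Gamma$. If $\lambda_\Gamma=0$, then $W_\Gamma^\fs$ vanishes whenever one argument is inner, because invariance gives $W_\Gamma^\fs(D,[u,v])=\pm W_\Gamma^\fs([D,u],v)$ and $\fs=[\fs,\fs]$. By (A3) there are four cases, whose derivations are listed in (A4).

(a) For $osp(2k+2|2k)$ all derivations are inner. By (A5), $\lambda_\Gamma$ is the value at $N=2$ of the polynomial that gives the colour factor of $so(N)$. It is zero since $so(2)$ is Abelian.

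(b) For $D(2,1;\alpha)$ all derivations are inner. By (A6), $\lambda_\Gamma$ equals the colour factor of a one dimensional Abelian algebra, which is zero.

(c) For $psl(k|k)$, we start from $gl(k|k)$ with $G=\Str(xy)$. By (A5),
\begin{equation}\label{glkk}
W_\Gamma(x,y)=P_\Gamma(0)\Str(xy)+P'_\Gamma(0)\Str x\,\Str y
\end{equation}
with coefficients that do not depend on $k$. Apply eq.~(\ref{reduce}) with $I$ spanned by the unit matrix, so that $\fa=psl(k|k)$. For $k=1$ this $\fa$ is Abelian, so $W_\Gamma=0$; this property of $gl(1|1)$ is known [12]. The two forms in eq.~(\ref{glkk}) are independent on $gl(1|1)$, so both coefficients vanish. Using eq.~(\ref{reduce}) again, we see that for every $k$ the form $W_\Gamma^\fs$ vanishes on the derivations coming from $gl(k|k)$. For $k\geq3$ there are no others. For $k=2$, $W^\fs_\Gamma$ descends to an invariant form on the algebra $sl(2)$ of outer derivations. It vanishes on a Cartan generator, and hence is zero.

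(d) The algebra $H(k)$, with $k\geq6$ even, is graded, and $G$ pairs grades whose sum is $h=k-4>0$. The grades at each vertex and on each internal line add up to $h$. Thus $W^\fs_\Gamma(D,D')$ vanishes unless the grades of $D$ and $D'$ add up to $(V-E)h=-(L-1)h$. This differs from $h$, so $\lambda_\Gamma=0$. The one remaining skew derivation has positive grade, so $W_\Gamma^\fs=0$.

This proves eq.~(\ref{main}) for graphs without bridges.

\emph{Fifth, we allow bridges.} The operator $\cC$ is central, so
\begin{equation}\label{C2}
G(\cC x,\cC y)=-\Str(\ad x\;\cC\,\ad y).
\end{equation}
The right side is a two-loop graph without bridges. Hence a nilpotent $\cC$ satisfies $\cC^2=0$. If a bridge cuts off a piece with no legs, that piece gives an invariant vector of $\g$, and the vertex to which it is attached vanishes. Otherwise $\Gamma$ is a chain of bridgeless two-leg graphs, and $W_\Gamma$ is the product of their colour factors. Either one of them has two or more loops, or the product is $\pm\cC^L$. In both cases it vanishes, and eq.~(\ref{main}) is proved.

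Under the hypothesis of (IV), eq.~(\ref{main}) also holds for self energy graphs containing spinor loops. A supertrace over $R$ depends only on the composition factors, so an internal $\Phi$ half-line ending on a spinor loop must lie in $\fl$. For a bridgeless graph, the counting in the first step shows that no such half-line occurs outside $U$. Thus no internal line ends on a spinor loop, and the only surviving graph is the one-loop graph $\cC_R$.

Bridges arise only from quartic vertices, so the fifth step applies once we know that products of one-loop factors vanish. We have $\cC_RI^\perp=0$, and so $\cC_R\g\subset I$. Together with eq.~(\ref{CI}), this gives $\cC_R^2=\cC\cC_R=\cC_R\cC=0$.

On $\fn$, therefore, the self energies of $\Phi$ and of the ghost consist of their one-loop terms alone, for any $n$. Their coefficients are those of ordinary Yang-Mills theory, and so
\begin{equation}\label{Zexact}
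Z_3=1+\frac{1}{16\pi^2\varepsilon}\left(\frac{13}6\cC-\frac43\cC_R\right),\qquad
\tilde Z=1+\frac1{16\pi^2\varepsilon}\,\frac34\,\cC .
\end{equation}
Eq.~(\ref{bare}) becomes
\begin{equation}\label{G0}
G_0=\mu^{-2\varepsilon}\left[G+\frac1{16\pi^2\varepsilon}\left(-\frac{11}3\kappa+\frac43\kappa_R\right)\right].
\end{equation}
The condition $dG_0/d\mu=0$ now gives eqs.~(\ref{flow},\ref{flowR}). The hypothesis of (IV) is preserved along this flow, since $\kappa$ and $\kappa_R$ vanish when one argument is in $I$.

On a simple summand $\fs_i$, each $W_\Gamma$ is a number times $\cC^L$. By (A5) and (A6), these numbers are those of the group listed in the table. With eq.~(\ref{Zs}), this completes the proof of (II) and (IV). If $\kappa=0$ and there is no matter, then $\g=\fn$ and $Z_3=\tilde Z=1$, so by eqs.~(\ref{ren},\ref{bare}) there are no counterterms. If $\kappa\neq0$, then $G_0$ has a one-loop pole. This proves (III).

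Eq.~(\ref{main}) does not extend to four legs. Let $x$ be the highest root vector of $D(2,1;\alpha)$, whose root $\vartheta$ is even. The ladder graph with $j$ rungs multiplies $x\otimes x$ by $(\vartheta,\vartheta)^j\neq0$. A finite theory can thus have non-zero colour factors at every order.

We now return to eq.~(\ref{model}). For $K\neq0$ there are two couplings: $a_+$ for $osp(1|2)$, which has $N=-1$, and $a_-$ for $sl(2,\mathbb R)$, which has $N=3$. By (II) and the known result for $SO(N)$ [13],
\begin{align}
\frac{da}{d\ln\mu^2}&=-\frac{11}3a^2-\frac{34}3a^3-\frac{2857}{54}a^4-\left[\frac{150653}{486}-\frac{44}9\zeta_3+r_N\left(\frac{704}3\zeta_3-\frac{80}9\right)\right]a^5+O(a^6),\nonumber\\
r_N&=\frac{N^3-15N^2+138N-296}{24(N-2)^3}.
\end{align}
The five-loop term follows in the same way from ref.~[14]. The action of ref.~[1] has $a_+=a_-=a$. Since $r_{-1}=25/36$ and $r_3=5/12$, at this point
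\begin{equation}
\frac{d(a_+-a_-)}{d\ln\mu^2}=-\left(\frac{1760}{27}\zeta_3-\frac{200}{81}\right)a^5+O(a^6).
\end{equation}
The single supertrace action is thus preserved by minimal subtraction through three loops, but not at four. With two couplings it is renormalizable to all orders.

A model with a $3+0$ dimensional internal space, which ref.~[1] did not expect to exist, is obtained by regarding $osp(1|2;\mathbb C)$ as a real superalgebra. Its even part is $su(2)\oplus i\,su(2)$, so the Bosonic field is $w+iKb$ with two real $SO(3)$ vectors $w$ and $b$. Its odd part is a complex doublet, which is a pair of symplectic Majorana spinors. The second spinor enters the transformation of $w-iKb$, and the action is the real part of the holomorphic one. Its complex coupling runs with $N=-1$. In $3+1$ internal dimensions the familiar algebra $osp(1|4)$ [15] gives a vierbein, a spin connection and a Majorana field, and its coupling runs with $N=-3$.

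At $K=0$ the Killing form involves only $w$, so the action of ref.~[1] has no kinetic term for $b$ or $\psi$. Another metric cures this, and it does so in any internal dimension. Let $\fh=so(p,q)$ with $d=p+q\geq3$, and let $S$ be a real spinor module with an invariant symplectic form $\Sigma$. (One always exists after doubling $S$.) We use the double extension [16] $\g=\fh\oplus S\oplus\fh^*$, in which $S$ is odd and $\fh$ acts on each summand. The only other bracket is
\begin{equation}
[\sigma,\sigma']\in\fh^*,\qquad[\sigma,\sigma'](x)=\Sigma(x\sigma,\sigma')\qquad(\sigma,\sigma'\in S,\ x\in\fh).
\end{equation}
No Fierz identity is needed, because $\fh^*$ commutes with $S$. With $\Phi_\mu=w_\mu+\psi_\mu+b_\mu$ and $\nabla_\mu=\partial_\mu+\ad w_\mu$, we have
\begin{gather}
\delta w_\mu=\nabla_\mu B,\qquad\delta\psi_\mu=\nabla_\mu C+[\psi_\mu,B],\qquad\delta b_\mu=\nabla_\mu A+[b_\mu,B]+[\psi_\mu,C],\\
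G(F,F)=2F^b(F^w)+\Sigma(F^\psi,F^\psi)+G_\fh(F^w,F^w),
\end{gather}
where $G_\fh$ is any invariant form on $\fh$. The field $b$ is an antisymmetric internal tensor, which is a vector when $d=3$. As in ref.~[3], it acts as a Lagrange multiplier. For $so(2,1)$ with one Majorana spinor, this is the $K=0$ algebra of ref.~[1].

Here $\cC^2=0$, and (IV) applies to every $R$ with $I=\fh^*$. Indeed, $\fh^*=[\fh,\fh^*]$ is an Abelian ideal of the even part of $\g$, so it acts nilpotently. Its common kernel is a submodule, so it acts as zero on an irreducible module. The elements of $S$ then anticommute, and for the same reason they also act as zero. Only $G_\fh$ runs, and it obeys eq.~(\ref{flowR}). For a non-chiral $S$,
\begin{equation}
\kappa(x,y)=\left(2(d-2)-\tfrac18\dim S\right)\operatorname{tr}(xy)\qquad(x,y\in\fh),
\end{equation}
with the trace taken in the vector representation, and the other components of $\kappa$ vanish. Without matter, these models are therefore finite precisely when $\dim S=16(d-2)$. Examples are given by eight Majorana spinors in either $2+1$ or $3+1$ internal dimensions, and by four symplectic Majorana pairs in $3+0$.

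All of these results are perturbative. The odd gauge fields are spacetime vectors with Fermi statistics, and we make no claim of unitarity. It remains open to find the beta function on $\fn$ for matter that does not satisfy the hypothesis of (IV).

\section*{Appendix-Notation and Quoted Results}

Ideals and submodules are graded, and $\perp$ refers to $G$. A derivation is \emph{skew} if it leaves $G$ invariant. The colour factor $W_\Gamma$ is obtained by putting $G([\cdot,\cdot],\cdot)$ at each vertex and $G^{-1}$ on each internal line, and contracting with the usual sign rule. A spinor loop gives a supertrace over $R$. We use $G$ to regard the resulting bilinear form as an operator. The algebras below are complex and finite dimensional.

(A1) A non-Abelian Lie superalgebra with no proper non-zero ideal stable under all derivations is $\fs\otimes\Lambda(m)$, with $\fs$ simple. Its derivations are $(\operatorname{Der}\fs\otimes\Lambda(m))\oplus(1\otimes\operatorname{Der}\Lambda(m))$ [17,18].

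(A2) A Lie superalgebra with non-degenerate Killing form is a direct sum of simple ones. These are simple Lie algebras, $sl(m|k)$ with $m\neq k$, $osp(m|2k)$ with $m-2k\neq2$, $F(4)$ and $G(3)$ [17].

(A3) On a simple Lie superalgebra an invariant bilinear form, even or odd, is unique up to a factor. The simple superalgebras with a metric and zero Killing form are $psl(k|k)$ with $k\geq2$, $osp(2k+2|2k)$, $D(2,1;\alpha)$, and $H(k)$ with $k\geq6$ even [17,19]. (Of the other entries in Kac's list, $P$, $W$, $S$ and $\tilde S$ are not self-dual, while $Q$ and $H(k)$ with $k$ odd have an odd form. Also $H(4)\simeq psl(2|2)$.)

(A4) All derivations of $osp(2k+2|2k)$ and $D(2,1;\alpha)$ are inner. Those of $psl(k|k)$ come from $gl(k|k)$ when $k\geq3$. The outer derivations of $psl(2|2)$ form $sl(2)$, and the one coming from $gl(2|2)$ is a Cartan generator. The Poisson superalgebra $H(k)$ is spanned by the monomials of degree $1\leq j\leq k-1$ in $k$ Grassmann variables, with grade $j-2$ and metric given by the Berezin integral. Its outer derivations are spanned by the bracket with the monomial of degree $k$, and by the grading operator [17]. The latter is not skew for $k\neq4$.

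(A5) For $gl(m|k)$ with $G=\Str(xy)$, the double line rule [7,12] gives
\[
W_\Gamma(x,y)=P_\Gamma(m-k)\Str(xy)+P'_\Gamma(m-k)\Str x\,\Str y ,
\]
where the polynomials $P_\Gamma$ and $P'_\Gamma$ depend only on $\Gamma$. For $osp(m|2k)$ it gives $\Str(xy)$ times a polynomial in $m-2k$ that depends only on $\Gamma$.

(A6) Let $Q$ be an odd root vector with $[Q,Q]=0$. Taking the cohomology of $\ad Q$ is a tensor functor. It sends $D(2,1;\alpha)$, $F(4)$ and $G(3)$ to $\mathbb C$, $sl(3)$ and $sl(2)$ respectively [20]. The bracket, $G$ and $G^{-1}$ all commute with $Q$. Hence $W_\Gamma$ induces on the cohomology the colour factor of the smaller algebra, and a scalar $W_\Gamma$ has the same value for both. This reduction has been used for sigma models in ref.~[21].

\end{document}
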